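# Climbing Orbits and the Nonexistence of Tori in Volume-Preserving Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Computations suggest that a volume-preserving map with one action loses all of its rotational invariant tori at a finite perturbation size. We prove this for two classes of maps in any dimension, with no assumption on the shape or smoothness of the tori. The frequency map is nondegenerate, and is either polynomial, with any nonzero continuous force, or periodic and analytic, with any nonzero analytic force. For the three-dimensional normal form we find an explicit ball of amplitudes outside of which there are no tori, and we determine the order of the smallest such ball. For the periodic model studied numerically by Meiss, there are no tori when $\varepsilon\ge\frac12$. When a suitable harmonic dominates the force, we also bound the vertical extent of invariant barriers and show that their existence is a closed condition.

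*Keywords:* volume-preserving, invariant tori, converse KAM theory, accelerator modes

## 1. Introduction

Mixing in incompressible fluids, granular flows and the wandering of magnetic field lines can all be modeled by volume-preserving maps. An invariant surface of codimension one blocks transport in such a model, so it is important to know when none remain. We consider the one-action maps $f$ of $\mathbb T^d\times\mathbb R$ given by

$$x'=x+\Omega(z'),\qquad z'=z-\varepsilon g(x). \tag{1}$$

Here $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, $\varepsilon>0$, and the force $g$ is continuous with zero mean. We call the frequency map $\Omega$ *nondegenerate* if its image lies in no affine hyperplane. This follows from the condition $\det(D\Omega,\dots,D^d\Omega)\ne0$, under which KAM theory provides many rotational invariant tori for analytic maps with small $\varepsilon$ [1, 2].

The standard example is the normal form of Dullin and Meiss [3]. With $x=(u,v)$, it has

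$$\Omega(z)=(z+\gamma,\ \beta z^2-\delta),\qquad \beta\ne0, \tag{2}$$

$$g(x)=a\sin2\pi u+b\sin2\pi v+c\sin2\pi(u-v). \tag{3}$$

Meiss [4] also studied the force (3) with the periodic frequency map

$$\Omega(z)=(z+\gamma,\ \sin^2\pi z-\delta),\qquad \gamma=\tfrac12(\sqrt5-1). \tag{4}$$

For (4) with $a=b=c=1$, his experiments indicate that there are no rotational tori above a critical value $\varepsilon_c$, which lies between $0.0187$ and $0.0347$ depending on $\delta$. He asked whether tori can be excluded outside an explicit ball of parameters, whether their vertical extent can be bounded, and whether their existence is a closed condition. Later studies of the breakup have been numerical as well [5, 6, 7]. For (2) with $\beta=2$ and $a=b=c=1$, Meiss and Sander [7] observe tori with rotation vectors in the unit square only when $\varepsilon<0.051$.

For area-preserving twist maps, rigorous nonexistence results are due to Mather [8] and to MacKay and Percival [9]. They rest on Birkhoff's theorem that rotational invariant circles are graphs, whereas tori of (1) can meander [3]. Converse KAM criteria for three-dimensional flows [10, 11, 12] exclude only tori transverse to a chosen foliation. Meiss, Miguel, Simó and Vieiro [13] designed a different volume-preserving family to have accelerator modes near integer values of its parameter. We know of no earlier proof that $\varepsilon_c$ is finite for either (2) or (4).

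We prove that it is finite by constructing orbits that travel from $z=-\infty$ to $z=+\infty$. Polynomial frequency maps are treated in §3. For the normal form there are no tori once $\varepsilon\max(|a|,|b|,|c|)\ge10+18/|\beta|$, and for $\beta=2$, $a=b=c=1$ there are none when $\varepsilon\ge2$. Periodic frequency maps are treated in §4, where we show that $\varepsilon_c\le\frac12$ for the model of [4], for every $\delta$. In §5 we bound the vertical extent and prove closedness when $|b|$ or $|c|$ is strictly the largest amplitude. There we also show that the smallest ball has radius of order $\max(1,|\beta|^{-1/2})$.

The constructions are in the spirit of the anti-integrable limit [14], and they use nested continua as in the theory of topological horseshoes [15]. Escaping orbits of planar maps with growing twist are studied in [16]. The extra difficulty for (1) is that there is only one expanding direction, so the other $d-1$ angles must be controlled separately.

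## 2. Barriers and Climbing Orbits

Put $\psi=-g$, and call $G=\varepsilon\psi$ the *kick*. Orbits satisfy

$$z_{t+1}=z_t+G(x_t),\qquad x_{t+1}=x_t+\Omega(z_{t+1}).$$

We often use the conjugate map $F:(x_{t-1},z_t)\mapsto(x_t,z_{t+1})$, lifted to $\mathbb R^d\times\mathbb R$.

A *continuum* is a nonempty, compact, connected set. A *barrier* is an invariant continuum that meets every path running from $z=-\infty$ to $z=+\infty$. Every rotational invariant torus is a barrier, however rough or folded it is. Let $\varepsilon_c$ be the supremum of the values of $\varepsilon$ for which a barrier exists. An orbit is *climbing* if $\liminf_{|t|\to\infty}z_t/t>0$.

**Lemma 1.** *A map with a climbing orbit has no barrier. A climbing orbit exists if, for some fixed $n$ and $\kappa>0$, there are forward orbits with arbitrarily negative $z_0$ that satisfy $z_{(k+1)n}\ge z_{kn}+\kappa$ for all $k\ge0$.*

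*Proof.* The two ends of $\mathbb T^d\times\mathbb R$ lie in different components of the complement of a barrier. Since $f$ permutes the components and changes $z$ by a bounded amount, each of these two is invariant. Thus no orbit passes from one end to the other.

For the second statement, shift time on each orbit by a multiple of $n$ so that $0\le z_0\le n\max|G|$, and take a convergent subsequence. The limit satisfies the inequality for all $k\in\mathbb Z$. ∎

We use two standard topological facts [17, 18].

- **(T1)** If $\varphi$ is a continuous real function on a continuum $K$ and $[p,q]\subset\varphi(K)$, then $\varphi(K')=[p,q]$ for some subcontinuum $K'$.
- **(T2)** If a closed subset of a rectangle meets every path joining one pair of opposite sides, then it contains a continuum joining the other pair.

We also need to know that $\Omega$ can steer the angles.

**Lemma 2.** *Let $\Omega$ be a nondegenerate polynomial and let $\eta>0$. There is an $L_0$ such that the image under $\Omega$ of every interval of length $L_0$ meets every ball of radius $\eta$ in $\mathbb T^d$. For (2) with $|\beta|\le1$, one can take $L_0=C(\eta)|\beta|^{-1/2}$.*

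*Proof.* Van der Corput's lemma [19] states that $|\int_Ie^{i\varphi}|\le c_k\lambda^{-1/k}$ if $|\varphi^{(k)}|\ge\lambda$ on the interval $I$, with $\varphi'$ monotone when $k=1$. For $m\in\mathbb Z^d\setminus\{0\}$, take $k=\deg(m\cdot\Omega)\ge1$. This gives $|\int_Ie^{2\pi i\,m\cdot\Omega}dz|\le C_m$ for every $I$. For (2) with $|\beta|\le1$, $C_m$ is at most a constant times $|\beta|^{-1/2}$.

Choose a real trigonometric polynomial $Q$ with positive mean that is negative outside the $\eta$-ball about $0$. Then

$$\int_IQ(\Omega(z)-x)\,dz\ \ge\ \hat Q_0|I|-\sum_{m\ne0}|\hat Q_m|C_m .$$

The right side is positive once $|I|$ is large enough, independently of $x$. ∎

## 3. Polynomial Frequency Maps

### 3.1. Windows

Choose linear coordinates $x=(u,v)\in\mathbb R^{d-1}\times\mathbb R$, not necessarily adapted to the lattice, and write $\Omega=(\Omega_u,\Omega_v)$. A *window* with levels $0<G_1<G_2$ is a set $W=P\times[v_-,v_-+h]$, with $P$ closed, such that $G\le G_1$ on one of the two faces $P\times\{v_-\}$, $P\times\{v_-+h\}$ and $G\ge G_2$ on the other.

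Fix $R\ge0$, $L>0$, $\sigma>0$ and $r\in(0,\infty]$. A continuum $K\subset\mathbb R^d\times\mathbb R$ is *admissible* if $\operatorname{diam}u(K)\le r$, $\operatorname{diam}v(K)\le h$, and $z(K)$ is an interval of length $L$ in $[R,\infty)$. Define

$$\rho(z,\tilde z)=\frac{\Omega_u(z)-\Omega_u(\tilde z)}{\Omega_v(z)-\Omega_v(\tilde z)},$$

extended to $z=\tilde z$ by continuity. We make three hypotheses.

- **(H1)** Every admissible continuum has a subcontinuum whose image under $(x,z)\mapsto x+\Omega(z)$ lies in an integer translate of $W$ and meets both faces.
- **(H2)** $|D\Omega_v|\ge\sigma$ on $[R,\infty)$. Moreover, for any increasing sequences $z_s,\tilde z_s\ge R$ and any $t\ge 1$, the values $\rho_s=\rho(z_s,\tilde z_s)$ obey
$$|\rho_1|+\sum_{s=1}^{t-1}|\rho_{s+1}-\rho_s|+|\rho_t|\le r/h .$$
- **(H3)** $G_2-G_1\ge L+2h/\sigma$.

**Lemma 3.** *Under (H1)–(H3), every admissible continuum $K$ on which $u$ is constant contains a point $(x_0,z_1)$ whose orbit satisfies $z_{t+1}\ge z_t+G_1$ for all $t\ge1$.*

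*Proof.* We construct continua $K=K_1\supset K_2\supset\cdots$ such that $F^{t-1}(K_t)$ is admissible and $z_{s+1}\ge z_s+G_1$ on $K_t$ for $1\le s<t$. Any point of their intersection will do.

Given $K_t$, (H1) provides a subcontinuum $K'$ on which $x_t$ lies in a translate of $W$ and meets both faces. On $K'$, both $v_{t-1}$ and $v_t$ vary by at most $h$. Since $v_t-v_{t-1}=\Omega_v(z_t)$, the action $z_t$ varies by at most $2h/\sigma$. Let $Z=\max_{K'}z_t$. On one face $z_{t+1}\le Z+G_1$, and on the other

$$z_{t+1}\ge Z-2h/\sigma+G_2\ge Z+G_1+L .$$

By (T1) there is a continuum $K_{t+1}\subset K'$ on which $z_{t+1}$ has range $[Z+G_1,Z+G_1+L]$. In particular $z_{t+1}\ge z_t+G_1$ there.

It remains to bound the spread of $u_t$. Take two points of $K_{t+1}$, and let $\Delta$ denote differences between their orbits. Then $\Delta u_0=0$ and $|\Delta v_s|\le h$ for $0\le s\le t$. Also

$$\Delta u_s-\Delta u_{s-1}=\rho_s(\Delta v_s-\Delta v_{s-1}),\qquad 1\le s\le t .$$

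Summation by parts gives

$$\Delta u_t=\rho_t\Delta v_t-\rho_1\Delta v_0-\sum_{s=1}^{t-1}(\rho_{s+1}-\rho_s)\Delta v_s .$$

The actions increase along both orbits, so (H2) yields $|\Delta u_t|\le r$. Thus $F^t(K_{t+1})$ is admissible. ∎

The summation by parts is the essential step. A term-by-term estimate for (2) would give a divergent harmonic series.

Time reversal preserves the form (1). Indeed, $\check x_t=x_{-t}$, $\check z_{t+1}=-z_{-t}$ is an orbit of the map with the same kick and with frequency map $\check\Omega(z)=-\Omega(-z)$. This lets us join a forward half-orbit to a backward one.

**Proposition 4.** *Suppose that (H1)–(H3) hold for both $\Omega$ and $\check\Omega$. Suppose also that $G$ takes the values $2R$ and $2R+2L$ at the ends of a segment of length at most $h$ on which $u$ is constant. Then there is a climbing orbit. It has $z_0\le-R$, $z_1\ge R$, and $z_{t+1}\ge z_t+G_1$ for all $t\ne0$.*

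*Proof.* Let $S$ be the rectangle of points $(x_0,z_0)$ with $x_0$ on the segment and $z_0\in[-R-L,-R]$. Let $E$ be the closed subset of $S$ on which $z_1\ge R$ and $z_{t+1}\ge z_t+G_1$ for all $t\ge1$.

On the side of $S$ where $G=2R$ we have $z_1\le R$, and on the opposite side $z_1\ge R+L$. By (T1), a path joining these sides contains a continuum on which $z_1$ has range $[R,R+L]$. The corresponding set of points $(x_0,z_1)$ is admissible, so the path meets $E$ by Lemma 3.

By (T2), $E$ contains a continuum on which $z_0$ has range $[-R-L,-R]$. The corresponding set of points $(\check x_0,\check z_1)=(x_0,-z_0)$ is admissible. Lemma 3 for $\check\Omega$ now gives a point of $E$ whose backward orbit descends by at least $G_1$ at every step. ∎

### 3.2. The Normal Form

**Theorem 5.** *For any $\gamma$ and $\delta$, the map (1)–(3) has a climbing orbit, and hence no barrier, in each of the following cases.*

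1. *$\varepsilon\max(|a|,|b|,|c|)\ge10+18/|\beta|$.*
2. *$a=b=c=1$, $|\beta|=2$ and $\varepsilon\ge2$.*

*Proof.* Since $\check\Omega$ is again of the form (2), with the same $|\beta|$, it is enough to check the hypotheses for $\Omega$. Given a window in which $P$ is an interval of length $w$, set

$$\sigma=\frac{1+4h}{w},\quad R=\frac{\sigma}{2|\beta|},\quad r=\frac{2h}{\sigma},\quad \ell=w-r=\frac{1+2h}{\sigma},\quad L=1+\ell. \tag{5}$$

On $[R,\infty)$ we have $|D\Omega_v|\ge\sigma$. The numbers $\rho_s=1/(\beta(z_s+\tilde z_s))$ have one sign and decreasing modulus, so the sum in (H2) equals $2|\rho_1|\le2/\sigma=r/h$.

For (H1), let $K$ be admissible, with $u(K)\subset[\bar u,\bar u+r]$. As $z(K)$ has length $1+\ell$, it contains an interval $[z^*,z^*+\ell]$ such that $\bar u+z^*+\gamma$ is congruent mod 1 to the left end of $P$. On a subcontinuum with this range of $z$, the angle $u+z+\gamma$ stays in a translate of $P$. Meanwhile $v+\Omega_v(z)$ varies by at least $\sigma\ell-h=1+h$, so it covers an integer translate of $[v_-,v_-+h]$. Now (T1) gives (H1).

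Finally, (H3) reads $G_2-G_1\ge1+w$. It remains to find the window and the segment.

*Case 2.* Here

$$\psi(u,\tfrac12)=0,\qquad \psi(u,\tfrac34)=1-\sqrt2\cos(2\pi u-\tfrac\pi4).$$

Thus $[\frac38,\frac78]\times[\frac12,\frac34]$ is a window with $G_1=\frac12$ and $G_2=2$, and (H3) holds. From (5), $\sigma=4$, $R=1$ and $L=\frac{11}8$. On the segment $u=\frac58$ of the window, $G$ runs from $0$ to $\varepsilon(1+\sqrt2)>\frac{19}4=2R+2L$. Proposition 4 applies to a subsegment.

*Case 1.* Let $(A,B,C)=\varepsilon(|a|,|b|,|c|)$ and $D=B+C$. The changes $u\mapsto u+\frac12$, $v\mapsto v+\frac12$ and $x\mapsto-x$ preserve rectangles and produce all sign patterns of the amplitudes. In looking for windows and segments, we may therefore take

$$G=A\sin2\pi u+B\sin2\pi v+C\sin2\pi(u-v).$$

The hypothesis implies that one of the following holds.

(i) $A<D+4$ and $D\ge6+18/|\beta|$. Take $W=[\frac13,\frac12]\times[-\frac13,\frac16]$. On its upper face $G\ge\frac{\sqrt3}2D\ge3\sqrt3$, and on its lower face $G\le\frac{\sqrt3}2(A-D)<2\sqrt3$. Since $\sqrt3>\frac76$, (H3) holds. From (5), $\sigma=18$, $R=9/|\beta|$ and $L=\frac{10}9$. On the line $u=\frac12$ we have $G=D\sin2\pi v$. For $0\le v\le\frac14$ this takes every value in $[0,D]$, and $D\ge2R+2L$.

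(ii) $A\ge D+4$. In place of (5), interchange the roles of $u$ and $v$, and take $P=\mathbb R$, $r=\infty$, $h=\frac12$, $\sigma=1$, $R=0$ and $L=2$. The strip $|u|\le\frac14$ is a window with $G_1=1$ and $G_2=4$, since $\pm G\ge4$ on $u=\pm\frac14$. Hypotheses (H2) and (H3) are immediate. On an admissible continuum, $u+z+\gamma$ varies by at least $L-h=1+h$, which gives (H1). Any segment across the strip contains points where $G=0$ and $G=4$. ∎

### 3.3. Arbitrary Forces

**Theorem 6.** *Let $\Omega:\mathbb R\to\mathbb R^d$ be a nondegenerate polynomial, and let $g\not\equiv0$ be continuous with zero mean. Then (1) has a climbing orbit for all sufficiently large $\varepsilon$. In particular $\varepsilon_c<\infty$.*

*Proof.* We apply Proposition 4 with $R>0$ to the kick $\varepsilon\psi_+$, where $\psi_+=\max(\psi,0)$. Every kick on the resulting orbit is positive, so it is also an orbit of $f$.

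The function $\psi_+$ is not constant. The translations that preserve it form a closed subgroup of $\mathbb T^d$, whose identity component is a proper subtorus. On the quotient by this subtorus, the map has the same form with a nondegenerate polynomial frequency map, and its orbits lift. We may therefore assume that $\psi_+$ is not invariant along any direction.

Let $n=\deg\Omega$, and choose coordinates in which the leading coefficient of $\Omega$ is the unit vector in the $v$ direction. Then $\Omega_v$ is monic of degree $n$, and $\deg\Omega_u<n$. There are two points that differ only in $v$, by some $h>0$, at which $\psi_+$ takes different values. By continuity there is a window $W=P\times[v_-,v_-+h]$, with $P$ a ball of some radius $w$ and with levels $G_i=\varepsilon\psi_i$. Here $W$ and $0<\psi_1<\psi_2$ are independent of $\varepsilon$.

Set $\sigma=1$ and $r=w/4$. We check (H1) and (H2) for all large $R$, with an $L$ that is independent of $R$. The same checks apply to $\check\Omega$.

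For large $R$ we have $|D\Omega_v|\ge1$ on $[R,\infty)$. After cancelling $z-\tilde z$, the function $\rho$ is a ratio of polynomials. The numerator has degree at most $n-2$, and vanishes if $n=1$. The denominator has degree $n-1$ and modulus at least $\frac12\max(z,\tilde z)^{n-1}$ when $z,\tilde z\ge R$. Hence, for a constant $C$,

$$|\rho|\le C/R,\qquad |\partial_z\rho|\le C/z^2,\qquad |\partial_{\tilde z}\rho|\le C/\tilde z^2 .$$

The sum in (H2) is therefore at most $4C/R$, which is less than $r/h$ for large $R$.

For (H1), take $L=L_0+4h$, with $L_0$ from Lemma 2 for a small $\eta$. Let $K$ be admissible, and let $\bar x$ be the angle of one of its points. There is a $z^*\in z(K)$, at least $2h$ from the ends, such that $\bar x+\Omega(z^*)$ differs from the center of a translate of $W$ by at most $w/4$ in $u$ and $h/2$ in $v$. Pass to a subcontinuum on which $\Omega_v(z)-\Omega_v(z^*)$ has range $[-2h,2h]$.

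On it, $v+\Omega_v(z)$ reaches at least $2h-h-h/2=h/2$ beyond the center on each side. Also $|\Omega_u(z)-\Omega_u(z^*)|\le2h|\rho|\le r$ by (H2), so $u+\Omega_u(z)$ stays within $w/4+2r<w$ of the center. Now (T1) gives (H1).

Finally, take $R=G_1/2$. For large $\varepsilon$ this $R$ is large, (H3) holds, and $G_2\ge2R+2L$. Any segment of constant $u$ across $W$ then contains the segment required by Proposition 4. ∎

Some nondegeneracy is necessary. Suppose that $m\cdot\Omega\equiv\theta\notin\mathbb Z$ for an integer vector $m\neq 0$, and that $g=\sin2\pi m\cdot x$. Then

$$z=\frac{\varepsilon\cos2\pi(m\cdot x-\theta/2)}{2\sin\pi\theta} \tag{6}$$

is an invariant torus for every $\varepsilon$.

## 4. Periodic Frequency Maps

Suppose now that $\Omega(z+1)-\Omega(z)$ is a constant integer vector, so that $f$ commutes with $z\mapsto z+1$. The direction of $D\Omega$ no longer settles down as an orbit climbs, so the argument of §3 does not apply.

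### 4.1. An Accelerator Mode

**Theorem 7.** *Consider (1) with the frequency map (4) and the force (3), with $a=b=c=1$. For every $\delta$ and every $\varepsilon\ge\frac12$, there is a point with $f^2(x_0,z_0)=(x_0,z_0+1)$. Consequently there is no barrier, and $\varepsilon_c\le\frac12$.*

*Proof.* Put $z_0=-\gamma-p/2$ and $z_1=-\gamma+p/2$, and let

$$\chi=-\cos2\pi\gamma\in(0.737,0.738),\qquad \chi'=-\sin2\pi\gamma\in(0.675,0.676).$$

Then $\Omega(z_0)+\Omega(z_1)=(0,\ 1-2\delta+\chi\cos\pi p)$. As $p$ ranges over $[\frac16,\frac23]$, the second component sweeps an interval of length $\chi(1+\sqrt3)/2>1$. Fix a $p$ in this range for which it is an integer $n$. Since $\sin^2\pi z_1-\sin^2\pi z_0=\chi'\sin\pi p$,

$$\omega\equiv\Omega(z_1)=\tfrac12\,(p,\ n+\chi'\sin\pi p).$$

It now suffices to find $x_0$ such that

$$\varepsilon\psi(x_0)=p,\qquad \varepsilon\psi(x_0+\omega)=1-p. \tag{7}$$

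In the coordinates $u$ and $\xi=2v-u-1$,

$$\psi=2\sin\pi u\,(\cos\pi\xi-\cos\pi u)=4\sin\pi u\,\sin\frac{\pi(u+\xi)}2\,\sin\frac{\pi(u-\xi)}2 .$$

This function is positive and log-concave inside the triangle $T=\{|\xi|\le u\le1\}$, and it vanishes on $\partial T$. Hence, for $k>0$, the set $T_k=\{x\in T:\psi\ge k\}$ is a compact convex subset of the interior of $T$, with $\psi=k$ on its boundary.

After its second component is adjusted by an integer, $\omega$ translates these coordinates by $\Delta u=p/2$ and by $\Delta\xi=q$ or $q-1$, where $q=\chi'\sin\pi p-p/2$. The function $q$ is concave, exceeds $\frac14$ at $p=\frac16$ and at $p=\frac23$, and is less than $\frac34$. Therefore

$$\tfrac14\le|\Delta\xi|\le\tfrac34 .$$

Any common boundary point of $X=T_{p/\varepsilon}$ and $Y=T_{(1-p)/\varepsilon}-\omega$ solves (7). Two compact convex sets in the plane have a common boundary point if they meet and neither contains the other. We verify these conditions using $X\supset T_{2p}$ and $Y+\omega\supset T_{2(1-p)}$.

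*The sets meet.* The table lists points $(u,\xi)\in T_{2p}$ and $(u',\xi')\in T_{2(1-p)}$ with $u'-u=p/2$ and $\xi+\xi'=\frac34$.

| $p$ | $(u,\xi)$ | $\psi(u,\xi)$ | $(u',\xi')$ | $\psi(u',\xi')$ |
|---|---|---|---|---|
| $[\frac16,\frac13]$ | $(\frac34-\frac p2,\frac5{12})$ | $\ge1$ | $(\frac34,\frac13)$ | $1+\frac{\sqrt2}2>\frac53$ |
| $[\frac13,\frac12]$ | $(\frac34-\frac p2,\frac13)$ | $\ge1$ | $(\frac34,\frac5{12})$ | $\frac{1+\sqrt3}2>\frac43$ |
| $[\frac12,\frac23]$ | $(\frac12,\frac14)$ | $\sqrt2>\frac43$ | $(\frac12+\frac p2,\frac12)$ | $\sin\pi p\ge2(1-p)$ |

By convexity, the two bounds "$\ge1$" need only be checked at the ends of the ranges of $p$. The values there are $1.31\ldots$ and $1$ in the first row, and $1.46\ldots$ and $1$ in the second. By symmetry and convexity, $\{u\}\times[-\xi,\xi]\subset T_{2p}$ and $\{u'\}\times[-\xi',\xi']\subset T_{2(1-p)}$. Since $|\Delta\xi|\le\xi+\xi'$, the first segment translated by $\omega$ meets the second.

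*$X$ is not contained in $Y$.* At the point $(1-\frac p2,0)$ we have $\psi\ge2\sin\frac{\pi p}2\ge2p$, so this point is in $X$. Its translate by $\omega$ has $u=1$ and lies outside the interior of $T$.

*$Y$ is not contained in $X$.* At the points $(\frac7{12},\pm\frac14)$ we have $\psi=1+\frac{\sqrt3}2>\frac53$, so both are in $Y+\omega$. Choose the sign opposite to that of $\Delta\xi$, and subtract $\omega$. The result is a point of $Y$ with $u\le\frac12\le|\xi|$, which lies outside the interior of $T$. ∎

### 4.2. Analytic Forces

For a general force we follow nearly vertical curves. A *graph of height $L$ and slope at most $s$* is a $C^1$ curve $x=\phi(z)$, defined over an interval of length $L$, with $|D\phi|\le s$.

**Lemma 8.** *Let $\psi\in C^1$, and let $x=\phi(z)$ be a $C^1$ curve over an interval $J$ of length $L/(\kappa\varepsilon\nu)$, where $\kappa\varepsilon\nu\ge1$. Suppose that $X=\phi+\Omega$ satisfies $|DX|\le\Lambda\nu$ and $|\nabla\psi(X)\cdot DX|\ge2\kappa\nu$ on $J$. Then the image of the curve under $F$ contains a graph of height $L$ and slope at most $\Lambda/(\kappa\varepsilon)$.*

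*Proof.* The image is $(X(z),\,z+\varepsilon\psi(X(z)))$. The derivative of its last component has modulus at least $2\kappa\varepsilon\nu-1\ge\kappa\varepsilon\nu$. ∎

**Theorem 9.** *Let $\Omega$ be analytic and nondegenerate, with $\Omega(z+1)-\Omega(z)\in\mathbb Z^d$. Let $g\not\equiv0$ be analytic with zero mean. Then (1) has a climbing orbit for all sufficiently large $\varepsilon$. In particular $\varepsilon_c<\infty$.*

*Proof.* We first construct a closed loop of angles with a positive total kick. The vectors $D\Omega(y)$ span $\mathbb R^d$, and $\psi$ is not constant. By analyticity, each of the following holds on an open, dense set of $(y_1,\dots,y_{d+1})$:

- $\nabla\psi\cdot D\Omega(y_i)\not\equiv0$ on $\mathbb T^d$ for each $i$;
- $D\Omega(y_1),\dots,D\Omega(y_d)$ are independent;
- $\psi(\cdot+\Omega(y_1))\not\equiv\psi(\cdot+\Omega(y_2))$.

Where all three hold, $\sum_i\Omega(y_i)$ is a submersion, so it takes a rational value. Repeating the corresponding list gives $y_1,\dots,y_n$ whose partial sums $s_t=\sum_{i\le t}\Omega(y_i)$ satisfy $s_n\in\mathbb Z^d$.

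Let $\Phi(x)=\sum_{t=1}^n\psi(x+s_t)$. Interchanging $y_1$ and $y_2$ alters only $s_1$, and so changes $\Phi$. We may therefore assume that $\Phi\not\equiv0$. Having zero mean, $\Phi$ is positive on an open set. By analyticity this set contains a point $x^*$ with $\nabla\psi(x^*+s_t)\cdot D\Omega(y_t)\ne0$ for every $t$.

The implicit function theorem gives continuous functions $y_t(x)$ on a compact neighborhood $N$ of $x^*$, with $y_t(x^*)=y_t$, such that the points $\bar x_t=x+\sum_{i\le t}\Omega(y_i(x))$ satisfy $\bar x_n\equiv x^*$ mod 1. After shrinking $N$, there is a $\kappa>0$ such that, for all $x\in N$,

$$\sum_{t=1}^n\psi(\bar x_t)\ge2\kappa,\qquad |\nabla\psi(\bar x_t)\cdot D\Omega(y_t(x))|\ge3\kappa .$$

Let $\Lambda=1+\max|D\Omega|$. Call a graph *steep* if it has height $2$ and slope at most $\Lambda/(\kappa\varepsilon)$. Start with a steep graph whose angles lie in $N$, and let $x=\bar x_0$ be one of these angles. The error terms below are uniform in $x$.

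Suppose we have a steep graph whose angles are within $O(1/\varepsilon)$ of $\bar x_{t-1}$. Its domain contains an interval $J$ of length $2/(\kappa\varepsilon)$ centered at a point congruent to $y_t(x)$ mod 1. On $J$,

$$X\equiv\bar x_t+O(1/\varepsilon),\qquad DX=D\Omega(y_t(x))+O(1/\varepsilon).$$

For large $\varepsilon$, Lemma 8 with $\nu=1$ gives a steep graph in the image, within $O(1/\varepsilon)$ of $\bar x_t$. Its points have received the kick $\varepsilon\psi(\bar x_t)+O(1)$.

After $n$ steps we have a steep graph within $O(1/\varepsilon)$ of $x^*$, hence again in $N$. Its points have risen by at least $2\kappa\varepsilon-O(1)\ge\kappa\varepsilon$. Repeating indefinitely produces nested compact arcs of the initial graph. A common point rises by at least $\kappa\varepsilon$ every $n$ steps. The initial graph can be a vertical segment at any height, so Lemma 1 applies. ∎

## 5. The Geometry of Barriers

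### 5.1. Vertical Extent

The crossing-time experiments of [4] assume a bound on the vertical extent of tori. In two dimensions, related bounds are known for homeomorphisms homotopic to Dehn twists [20]. The next result gives a substitute for Birkhoff's theorem when one harmonic dominates.

**Lemma 10.** *Let $m\in\mathbb Z^d\setminus\{0\}$ and $\mu>0$. Suppose that $G\ge\mu$ where $m\cdot x\equiv\theta_+$, and $G\le-\mu$ where $m\cdot x\equiv\theta_-$, mod 1. If the action has range $[z_-,z_+]$ on a barrier, then $m\cdot\Omega$ varies by at most $2$ on each of the intervals $[z_+-\mu,z_+]$ and $[z_-,z_-+\mu]$.*

*Proof.* The barrier meets every vertical line, so it contains a point with kick at least $\mu$. Thus $z_+-z_-\ge\mu$. For $0<\mu'<\mu$, (T1) gives a subcontinuum $K$ on which $z_0$ has range $[z_+-\mu',z_+]$.

By invariance, $z_{\pm1}\le z_+$ on $K$. Hence $G(x_0)\le\mu'$ and $G(x_{-1})\ge-\mu'$. It follows that $m\cdot x_0$ omits the value $\theta_+$ and $m\cdot x_{-1}$ omits $\theta_-$. Each therefore has a continuous real lift on $K$ that varies by less than $1$. Since $K$ is connected, the difference of the lifts is $m\cdot\Omega(z_0)$ plus a constant. Now let $\mu'\to\mu$. The argument at $z_-$ is the same. ∎

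**Theorem 11.** *Consider the normal form (1)–(3). Let $a_1\ge a_2\ge a_3$ be the numbers $|a|,|b|,|c|$ in decreasing order. Assume that $a_1>a_2$, and put*

$$\mu=\varepsilon\,\frac{(a_1^2-a_2^2)(a_1^2-a_3^2)}{2a_1^3}.$$

1. *If $a_1=|a|$, there is no barrier when $\mu>2$.*
2. *If $a_1=|b|$ or $a_1=|c|$, there is no barrier when $|\beta|\mu^2>8$. For every $\varepsilon>0$, all barriers lie in the slab*
$$|z-z_c|\le\frac\mu2+\frac1{|\beta|\mu}, \tag{8}$$
*where $z_c=0$ if $a_1=|b|$, and $z_c=1/(2\beta)$ if $a_1=|c|$.*
3. *Within the open set of parameters $(\varepsilon,\beta,\gamma,\delta,a,b,c)$ covered by part 2, those that admit a barrier form a relatively closed set.*

*Proof.* The phases $2\pi u$, $-2\pi v$ and $2\pi(v-u)$ sum to zero. Fix the phase $\vartheta$ of the dominant harmonic. The other two terms of $g$ then combine into a sinusoid whose squared amplitude is $a_2^2+a_3^2\mp2a_2a_3\cos\vartheta$, with a sign determined by the signs of $a,b,c$. Choose $\cos\vartheta=\pm a_2a_3/a_1^2$, with the corresponding sign. Then $a_1^2\sin^2\vartheta$ exceeds this squared amplitude by

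$$(a_1^2-a_2^2)(a_1^2-a_3^2)/a_1^2 .$$

So $a_1|\sin\vartheta|$ exceeds the amplitude by at least $\mu/\varepsilon$. Both signs of $\sin\vartheta$ are available, so Lemma 10 applies with $m$ the wave vector of the dominant harmonic.

For $m=(1,0)$, the function $m\cdot\Omega$ varies by $\mu$ on an interval of length $\mu$. This gives part 1.

For $m=(0,1)$ or $(1,-1)$, it equals $\pm\beta(z-z_c)^2$ plus a constant. It varies by at least $|\beta|\mu^2/4$ on any interval of length $\mu$, which gives the first claim of part 2. Comparing its values at $z_+$ and $z_+-\mu$ gives $|\beta|\mu\,(2(z_+-z_c)-\mu)\le2$. Together with the analogous inequality at $z_-$, this is (8).

For part 3, take a convergent sequence of parameters with barriers. By (8) these barriers lie in a fixed compact set, so a subsequence converges in the Hausdorff metric. The limit is an invariant continuum. It meets every path that crosses this compact set from below to above, because each barrier in the sequence does. ∎

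In the setting of part 2, a single orbit segment that crosses the slab (8) therefore proves that there are no tori. Both the bound on the extent and the closedness fail for $\beta=0$, as (6) shows when $\theta\to0$.

### 5.2. The Smallest Ball

For the normal form, let $M(\beta)$ be the supremum of $\varepsilon\max(|a|,|b|,|c|)$ over all $\varepsilon,a,b,c,\gamma,\delta$ for which a barrier exists.

**Theorem 12.** *There are absolute constants $C_1,C_2>0$ such that, for all $\beta\ne0$,*

$$C_1\max(1,|\beta|^{-1/2})\le M(\beta)\le C_2\max(1,|\beta|^{-1/2}).$$

*Proof.* If $b=c=0$, the variables $(u,z)$ evolve under Chirikov's map, with amplitude $\varepsilon a$. If $a=c=\delta=0$, the variables $(v,|\beta|^{1/2}z)$ evolve under an exact area-preserving map that depends only on $|\beta|^{1/2}\varepsilon b$ and the sign of $\beta$. In both cases Moser's twist theorem [21] gives a rotational invariant circle when the amplitude is small. Its product with the remaining angle is an invariant torus. This proves the lower bound.

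For the upper bound, normalize $a_1=1$. By Theorem 5 we need only consider small $|\beta|$. If $a_2\le\frac12$, then $\mu>\varepsilon/4$, and Theorem 11 excludes barriers for $\varepsilon\ge12|\beta|^{-1/2}$.

The forces with $a_2\ge\frac12$ form a compact set. For each such force and each unit vector $\tau$, the analytic function $\nabla\psi\cdot\tau$ is not identically zero. It is therefore nonzero at some point where $\psi>0$. By compactness there are $\kappa,\eta\in(0,1)$, independent of the force and of $\tau$, and a disk $N_\tau$ of radius $2\eta$ on which

$$\psi\ge\kappa,\qquad |\nabla\psi\cdot\tau'|\ge2\kappa\quad\text{whenever }|\tau'-\tau|\le\eta .$$

Let $L=3L_0=3C(\eta)|\beta|^{-1/2}$, as in Lemma 2, and take $|\beta|$ so small that $|\beta|L\le\eta/2$ and $L\ge1$. Consider a graph $\phi$ of height $L$ and slope at most $2/(\kappa\varepsilon)$. Let $\bar z$ be the midpoint of its domain, and write $D\Omega(\bar z)=\nu\tau$ with $|\tau|=1$. Note that $\nu\ge1$.

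By Lemma 2, there is a $z^*$ in the middle third of the domain with $\phi(\bar z)+\Omega(z^*)$ within $\eta$ of the center of $N_\tau$. Let $J$ be the interval of length $L/(\kappa\varepsilon\nu)$ centered at $z^*$. Once $\varepsilon/L$ exceeds an absolute constant, $J$ lies in the domain, and on $J$ the function $X=\phi+\Omega$ satisfies

$$|DX/\nu-\tau|\le\frac2{\kappa\varepsilon}+|\beta|L\le\eta,\qquad |X-\phi(\bar z)-\Omega(z^*)|\le\frac{3L}{\kappa\varepsilon}\le\eta .$$

Thus $X\in N_\tau$, and Lemma 8 applies with $\Lambda=2$. The image contains a graph of the same kind, whose points have risen by at least $\kappa\varepsilon$. Starting from vertical segments and iterating, we obtain a climbing orbit from Lemma 1. ∎

### 5.3. Graphs

For tori that are graphs, an argument like Mather's [8] gives a smaller constant.

**Proposition 13.** *Let $a=b=c=1$, and let $\Omega$ be (2) or (4). If the graph of a Lipschitz function $H:\mathbb T^2\to\mathbb R$ is invariant, then $\varepsilon\le1/(2\pi)$.*

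*Proof.* The shear $(x,z)\mapsto(x+\Omega(z),z)$ maps the graph of $H-\varepsilon g$ onto that of $H$. Since $g(0)=0$, both graphs pass through $(0,y)$, where $y=H(0)$. The shear image of a vertical line meets the graph of $H$ exactly once. Likewise, the preimage of a vertical line meets the graph of $H-\varepsilon g$ exactly once. Applying this to the two such curves through $(0,y)$ gives, for $s>0$,

$$H\big(\Omega(y+s)-\Omega(y)\big)<y+s,\qquad (H-\varepsilon g)\big(\Omega(y)-\Omega(y-s)\big)>y-s .$$

Both arguments equal $sD\Omega(y)+o(s)$. Subtracting, and using the Lipschitz property, we obtain $\varepsilon\nabla g(0)\cdot D\Omega(y)\le2$. Finally, $\nabla g(0)=(4\pi,0)$, and the first component of $D\Omega$ is $1$. ∎

## 6. Discussion

The disappearance of all rotational tori at a finite perturbation size, observed in [4], holds for broad classes of one-action maps in every dimension. For the normal form, Theorem 5 supplies the explicit ball requested there, and Theorem 12 gives its optimal order.

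The explicit constants are not sharp. The bounds $\frac12$ and $2$ are about 14 and 40 times the largest values at which tori have been observed. The bound for Lipschitz graphs is within a factor of five of these values. Since climbing orbits can be certified by finitely many inequalities, a computer-assisted search for longer accelerator modes or better windows might narrow the gap.

The questions of vertical extent and closedness are answered only in part. Theorem 11 settles them for the normal form when $|b|$ or $|c|$ is strictly the largest amplitude, and its closedness statement concerns barriers: we do not know whether a limit of invariant tori must contain a torus. The bound (8) does not cover $a=b=c$, where the zero set of $g$ is a connected network of three circles [5]. Can a barrier send a thin finger to great heights along this network? We have also proved nothing about the power law for the crossing time near $\varepsilon_c$, or about the rotation vector of the last torus.
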